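\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{utheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}

\newcommand{\numero}[1]{\refstepcounter{section}\bigskip
\begin{center}{\bf \thesection.\ #1}\end{center}}
\newcommand{\subnumero}[1]{\refstepcounter{subsection}\bigskip
\noindent{\bf \thesubsection\ \ }{\sc #1}\par\nopagebreak}
\newcommand{\Ss}{{\mathcal S}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{A short proof of Breen-Baez-Dolan stabilization for Tamsamani's weak $n$-categories}

The {\em stabilization hypothesis} of Baez and Dolan \cite{BaezDolan}, anticipated by Breen \cite{Breen}, predicts that once an $n$-category has $n+2$ compatible monoidal structures, any further ones come for free. It is the categorical counterpart of the Freudenthal suspension theorem.

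Monoidal structures are encoded here by a shift of dimension: a $j$-uply monoidal $d$-category is a $(d+j)$-category with a single cell in each dimension below $j$. It is convenient to index by the total dimension, and to ask that the low cells be unique only up to equivalence. Thus an $n$-category is called {\em $k$-connected} when its truncation $\tau_{\leq k}$ is equivalent to a point.

We work with the weak $n$-categories of Tamsamani \cite{Tamsamani}, and give a new proof of the following theorem of Simpson (\cite{BBD} Theorem 1, see also \cite{book} Chapter 23).

\begin{utheorem}
\label{thmintro}
Let $A$ be a $k$-connected weak $n$-category, where $2k\geq n$. There exist a $(k+1)$-connected weak $(n+1)$-category $Y$, an object $y$ of $Y$, and an equivalence $A\to Hom_Y(y,y)$.
\end{utheorem}

For a $j$-uply monoidal $d$-category we have $k=j-1$ and $n=d+j$, so the inequality is Baez and Dolan's $j\geq d+2$.

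Simpson's proof assigns a ``minimal dimension'' to every map of $n$-precats and estimates it on products. This requires presenting arbitrary cofibrations by globular cells up to weak equivalence, and following connectedness through the steps which turn an $n$-precat into an $n$-category. Later proofs are operadic. Those of Lurie (\cite{Lurie} Example 5.1.2.3) and Gepner-Haugseng \cite{GH} rest on the additivity theorem for little cubes and the connectivity of configuration spaces. Those of Batanin \cite{Batanin} and Batanin-White \cite{BataninWhite} \cite{White} use the homotopy theory of higher operads, again with configuration spaces. Schlank and Yanovski \cite{SY} prove a general Eckmann-Hilton theorem for $\infty$-operads. These works give more than Theorem \ref{thmintro}, but a comparison of models is needed before they give that statement. Recently Gei{\ss} \cite{Geiss}, of whose paper we have seen only extracts, has estimated the connectivity of pushout-products of $\omega$-categories by way of the Gray tensor product.

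As in \cite{BBD}, the point is to show that $A\vee A\to A\times A$ is a weak equivalence. Our method is to lift this map against fibrations $q$, removing one simplicial variable at a time. There are two observations.
\begin{itemize}
\item The matching maps of $q$ in degrees $\geq 2$ are two steps closer to being equivalences than $q$ is (Lemma \ref{two}).
\item Apart from one composition of arrows, a product of two simplices of positive dimension is obtained from its boundary using only simplices of dimension $\geq 2$ (Lemma \ref{square}).
\end{itemize}
Any functor of $n$-categories is at most $n+2$ steps from being an equivalence, and $k$-connectedness provides $k+1$ variables to remove. So the argument works when $2(k+1)\geq n+2$. It uses no operads, no globular cell presentations, and no description of how an $n$-precat generates an $n$-category. Beyond the basic definitions, the only input about higher categories is the model structure, in the form stated in \ref{cmc}.

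Several ingredients are borrowed. The reduction to wedges and products, the Whitehead subobject, the suspension, and the idea of cutting a square into two triangles are from \cite{BBD}. Testing the map from a coproduct to a product against truncated maps is a feature of \cite{SY}. For the notion of $r$-faithful functor and the cancellation property \ref{cancel}, compare \cite{BaezShulman} and \cite{LMRSW} \S 5.3, where the indexing differs from ours. The formalism of \S 1.3 is that of Reedy and of Joyal-Tierney \cite{JT}. Our contribution is the induction in \ref{mainth}, which replaces the theory of minimal dimension.

In \S 3 we look at the count in the two lowest cases.

\numero{Preliminary material}

This section fixes notation and records what we use from the general theory.

\subnumero{Weak $n$-categories}

\begin{parag}
A {\em $0$-precat} is a set. An {\em $n$-precat} is a simplicial object $p\mapsto A_{p/}$ in $(n-1)$-precats whose term $A_0$ is a set, that is, a constant presheaf. The $n$-precats form a presheaf category $nPC$. The term $A_{p/}$ is the disjoint union of its fibers $A(x_0,\ldots,x_p)$ over $A_0^{p+1}$, and $Hom_A(x,y)$ means $A(x,y)$. A map $f:A\to B$ induces maps
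$$
f_{x,y}:A(x,y)\to B(fx,fy).
$$
When $n=0$ we let $A(x,y)$ be a point if $x=y$, and empty otherwise.
\end{parag}

\begin{parag}
Every set is a $0$-category, and the equivalences of sets are the bijections. An $n$-precat is an {\em $n$-category} if the $A_{p/}$ are $(n-1)$-categories and the Segal maps
$$
A_{p/}\to A_{1/}\times_{A_0}\cdots\times_{A_0}A_{1/}
$$
are equivalences. A map $f$ of $n$-categories is an {\em equivalence} if it is fully faithful (all $f_{x,y}$ are equivalences) and essentially surjective (onto on the sets $\tau_{\leq 0}$ of equivalence classes of objects). Equivalences are stable under finite products and disjoint unions. The truncations $\tau_{\leq k}$ preserve equivalences and finite products. For all this see \cite{Tamsamani}.
\end{parag}

\begin{parag}
\label{conn}
If $A$ is $k$-connected, $k\geq 0$, then $\tau_{\leq 0}A$ is a point. For $k\geq 1$ we have $(\tau_{\leq k}A)(x,y)=\tau_{\leq k-1}(A(x,y))$. Hence $A$ is $k$-connected if and only if it is nonempty and all $A(x,y)$ are $(k-1)$-connected.
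\end{parag}

\subnumero{The model structure}

We quote the following from \cite{nCAT}, Theorem 3.1 and Lemmas 3.4 and 3.5. The published account is \cite{book}, in particular Chapters 19 and 20.

\begin{theorem}
\label{cmc}
The categories $nPC$ carry closed model structures with the following properties.
\begin{enumerate}
\item[{\rm (a)}] Every map of sets is both a cofibration and a fibration. For $n\geq 1$, the cofibrations are the maps which are injective on objects and are cofibrations in each simplicial degree. In particular monomorphisms are cofibrations.
\item[{\rm (b)}] Fibrant objects are $n$-categories. A map between $n$-categories is a weak equivalence if and only if it is an equivalence.
\item[{\rm (c)}] For $n\geq 1$, a map which is bijective on objects and is a weak equivalence in each simplicial degree is a weak equivalence.
\end{enumerate}
\end{theorem}

\begin{parag}
\label{sets}
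A set $S$, viewed as an $n$-precat, is fibrant. For $n=0$ this is part of (a). Otherwise let $S\to R$ be a fibrant replacement. By (b) it is an equivalence, so each object of $R$ is equivalent to exactly one element of $S$, and no arrow joins objects belonging to different elements. This defines a retraction $R\to S$.
\end{parag}

\subnumero{The construction $q^i$}

\begin{parag}
\label{formal}
Fix $n\geq 1$, and let $\Ss$ be the presheaf category of all simplicial objects in $(n-1)PC$. It contains three full subcategories, each closed under limits and colimits: the $n$-precats, the simplicial sets, and the $(n-1)$-precats viewed as constant simplicial objects.

For $f:A\to B$ and $g:C\to D$ write
$$
f\wedge g:\ A\times D\ \cup^{A\times C}\ B\times C\ \longrightarrow\ B\times D.
$$
This operation is associative and commutative up to isomorphism, and takes two monomorphisms to a monomorphism. Write $f\perp q$ if $f$ has the left lifting property with respect to $q$.

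Say that a map is {\em built from} a class of maps if it is a finite or countable composite of pushouts of maps in the class. For fixed $g$ and $q$, the condition $f\wedge g\perp q$ is, by adjunction, a left lifting condition on $f$. So if it holds for a class of maps $f$, it holds for everything built from that class.
\end{parag}

\begin{parag}
For a finite simplicial set $K$ and $X\in\Ss$, let $X^K$ be the $(n-1)$-precat representing $E\mapsto Hom_{\Ss}(K\times E,X)$. Then $X^{\Delta^p}=X_{p/}$, and $K\mapsto X^K$ turns pushouts into fiber products. An inclusion $i:K\subset L$ and a map $q:X\to Y$ give
$$
q^i:X^L\to X^K\times_{Y^K}Y^L.
$$
For any map $f$ of $(n-1)$-precats,
\begin{equation}
\label{adj}
i\wedge f\perp q\quad\Longleftrightarrow\quad f\perp q^i.
\end{equation}

Let $b_p:\partial\Delta^p\subset\Delta^p$ be the inclusion of the boundary. Let $\sigma_p:I^p\subset\Delta^p$ be that of the {\em spine}, the union of the edges $(0,1),\ldots,(p-1,p)$. We write $q_p$ for the {\em matching map} $q^{b_p}$. If $q$ is a map of $n$-precats, then $q_1$ is the disjoint union of the $q_{x,y}$.
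\end{parag}

\begin{lemma}
\label{reedy}
Let $q:X\to Y$ be a fibration between fibrant $n$-precats, and let $i:K\subset L$ be an inclusion of finite simplicial sets with the same vertices. Then $q^i$ is a fibration between fibrant $(n-1)$-precats. If $i=\sigma_p$, it is a trivial fibration.
\end{lemma}

\begin{proof}
Let $f$ be a trivial cofibration of $(n-1)$-precats. Given a lifting problem for $i\wedge f$ against $q$, let $X\to X'$ be the pushout of $i\wedge f$ along its top map. In degree $p$ this is a pushout of a sum of copies of $f$, indexed by $L_p\setminus K_p$. It is therefore an isomorphism in degree $0$ and a trivial cofibration in every degree. By (a) and (c) it is a trivial cofibration of $n$-precats, so it lifts against $q$. This solves the problem, and by (\ref{adj}) $q^i$ is a fibration.

In particular $X^K\to X^{K_0}$ is a fibration. Its target is a set, so $X^K$ is fibrant by \ref{sets}, and likewise $X^L$. The target of $q^i$ is fibrant because $Y^L\to Y^K$ is a fibration.

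When $i=\sigma_p$, the maps $X^L\to X^K$ and $Y^L\to Y^K$ are Segal maps, hence trivial fibrations. The first of them is $q^i$ followed by a base change of the second. Thus $q^i$ is a weak equivalence.
\end{proof}

\numero{Stabilization}

\subnumero{Degree of faithfulness}

\begin{parag}
\label{faithful}
A map $f$ of $n$-categories is {\em $0$-faithful} if it is an equivalence. For $r\geq 1$ it is {\em $r$-faithful} if all $f_{x,y}$ are $(r-1)$-faithful. So $1$-faithful means fully faithful, which for sets means injective.

By induction on $r$, the $r$-faithful maps are $(r+1)$-faithful and are stable under composition and disjoint unions. Every map of sets is $2$-faithful. Consequently {\em every map of $n$-categories is $(n+2)$-faithful}.
\end{parag}

\begin{parag}
\label{basechange}
An {\em $r$-fibration} is an $r$-faithful fibration between fibrant objects. The base change of an $r$-fibration $q$ along a map with fibrant source is again an $r$-fibration. For $r=0$ this is the stability of trivial fibrations. For $r\geq 1$, the $Hom$ objects of fibrant objects are fibrant and the $q_{x,y}$ are $(r-1)$-fibrations, by Lemma \ref{reedy} with $i=b_1$ (or by (a) if $n=0$). The $Hom$ objects of a fiber product are the fiber products of the $Hom$ objects, so induction on $r$ applies.
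\end{parag}

\begin{lemma}
\label{cancel}
Let $f$ and $g$ be composable maps of $n$-categories. If $gf$ is an equivalence and $g$ is $(r+1)$-faithful, then $f$ is $r$-faithful.
\end{lemma}

\begin{proof}
If $r=0$, then $g$ is fully faithful, and it is essentially surjective because $gf$ is. So $g$ is an equivalence, and hence so is $f$. If $r\geq 1$, apply the case $r-1$ to the equivalences $g_{fx,fy}\circ f_{x,y}$.
\end{proof}

The next lemma is a relative form of the fact that the nerve of a category is $2$-coskeletal.

\begin{lemma}
\label{two}
Let $q:X\to Y$ be an $(r+2)$-fibration of $n$-precats, with $n\geq 1$ and $r\geq 0$. Then $q_p$ is an $r$-fibration of $(n-1)$-precats for every $p\geq 2$.
\end{lemma}

\begin{proof}
By Lemma \ref{reedy}, the $q_p$ for $p\geq 1$ are fibrations between fibrant objects. The map $q_1$ is $(r+1)$-faithful, being the disjoint union of the $q_{x,y}$. So, by induction on $p$, we may assume that $q_t$ is an $(r+1)$-fibration for $1\leq t<p$.

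For $I^p\subset K\subset\Delta^p$ put
$$
Z(K):=X^K\times_{Y^K}Y_{p/},
$$
which is fibrant by Lemma \ref{reedy}. If $K'$ is obtained from $K$ by attaching a $t$-simplex along its boundary, then $Z(K')\to Z(K)$ is a base change of $q_t$. We get from $I^p$ to $\partial\Delta^p$ by finitely many such steps, with $1\leq t<p$. By \ref{basechange}, the second map in
$$
X_{p/}\ \xrightarrow{\ q_p\ }\ Z(\partial\Delta^p)\ \longrightarrow\ Z(I^p)
$$
is therefore $(r+1)$-faithful. The composite is the equivalence $q^{\sigma_p}$. By Lemma \ref{cancel}, $q_p$ is $r$-faithful.
\end{proof}

\subnumero{Reduced maps and $k$-connectedness}

\begin{parag}
Every monomorphism of $n$-precats is called {\em $0$-reduced}. For $1\leq m\leq n$, a monomorphism $A\subset B$ is {\em $m$-reduced} if $A_0=B_0$ and each $A_{p/}\subset B_{p/}$ is $(m-1)$-reduced. In terms of $n$-simplicial sets, $A$ and $B$ agree in every multidegree $(p_1,\ldots,p_n)$ in which one of $p_1,\ldots,p_m$ vanishes.

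A pointed $n$-precat $(A,a)$ is {\em $m$-reduced} if $\{a\}\subset A$ is. A product of $m$-reduced pointed $n$-precats is $m$-reduced.
\end{parag}

\begin{parag}
Any pointed $n$-precat $(A,a)$ has an $m$-reduced {\em Whitehead subobject} $W_m(A,a)$, defined recursively and functorially by
$$
W_0(A,a):=A,\qquad W_m(A,a)_{p/}:=W_{m-1}(A(a,\ldots,a),a).
$$
On the right, the base point is the degeneracy of $a$.
\end{parag}

\begin{lemma}
\label{whitehead}
Let $0\leq m\leq n$ and let $(A,a)$ be a pointed $n$-category, assumed $(m-1)$-connected if $m\geq 1$. Then $W:=W_m(A,a)$ is an $n$-category, and $W\subset A$ is an equivalence.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. The $(n-1)$-category $A(a,\ldots,a)$ is equivalent to $A(a,a)^p$, so it is $(m-2)$-connected if $m\geq 2$. By induction, $W_{p/}\subset A(a,\ldots,a)$ is an equivalence of $(n-1)$-categories for every $p$. By two-out-of-three, the Segal maps of $W$ are equivalences. The inclusion $W\subset A$ is fully faithful by the case $p=1$, and essentially surjective because $\tau_{\leq 0}A$ is a point.
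\end{proof}

\begin{lemma}
\label{skeleta}
For $m\geq 1$, an $m$-reduced monomorphism $u:A\subset B$ of $n$-precats is built in $\Ss$ from maps $b_p\wedge u_p$, where $p\geq 1$ and $u_p$ is an $(m-1)$-reduced monomorphism of $(n-1)$-precats.
\end{lemma}

\begin{proof}
Let $B^{(p)}$ be the union of $A$ and the $p$-skeleton of $B$ in the first simplicial variable. Then $B^{(0)}=A$ and $\bigcup_pB^{(p)}=B$. Let $u_p$ be the inclusion $(B^{(p-1)})_{p/}\subset B_{p/}$. It is $(m-1)$-reduced, since its source contains $A_{p/}$.

The inclusion $B^{(p-1)}\subset B^{(p)}$ is a pushout of $b_p\wedge u_p$. Indeed, this can be checked with the other $n-1$ variables fixed, where it is the usual skeletal filtration of a pair of simplicial sets.
\end{proof}

\subnumero{The main lifting property}

\begin{theorem}
\label{mainth}
Let $0\leq m\leq n$. If $u$ and $v$ are $m$-reduced monomorphisms of $n$-precats and $q$ is a $2m$-fibration, then $u\wedge v\perp q$.
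\end{theorem}

\begin{parag}
The proof is by induction on $m$, for all $n\geq m$ at once. For $m=0$, the map $u\wedge v$ is a monomorphism and $q$ is a trivial fibration, so the statement holds. The inductive step uses the following fact about simplicial sets.
\end{parag}

\begin{lemma}
\label{square}
For $p,t\geq 1$, the inclusion $b_p\wedge b_t$ is built from $\sigma_2$ and the $b_e$ with $e\geq 2$.
\end{lemma}

\begin{proof}
A simplex of $\Delta^p\times\Delta^t$ outside the source of $b_p\wedge b_t$ surjects onto both factors, so its dimension is at least $\max(p,t)$. If this maximum is $\geq 2$, attach the missing nondegenerate simplices in order of dimension.

If $p=t=1$ we have to fill in the boundary of a square. Attach one triangle along its spine, which creates the diagonal, and then the other along its boundary.
\end{proof}

\begin{parag}
We finish the proof of Theorem \ref{mainth}. Let $m\geq 1$. By Lemma \ref{skeleta} and \ref{formal}, applied first to $u$ and then to $v$, it suffices to lift against $q$ the maps
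$$
(b_p\wedge u_p)\wedge(b_t\wedge v_t)\ \cong\ (b_p\wedge b_t)\wedge(u_p\wedge v_t),
$$
where $p,t\geq 1$ and $u_p,v_t$ are $(m-1)$-reduced. By Lemma \ref{square} and \ref{formal}, we may replace $b_p\wedge b_t$ by a map $i$ which is either $\sigma_2$ or some $b_e$ with $e\geq 2$. By (\ref{adj}), what remains to be shown is
$$
u_p\wedge v_t\ \perp\ q^i.
$$
Now $q^i$ is a $2(m-1)$-fibration of $(n-1)$-precats, by Lemma \ref{reedy} if $i=\sigma_2$ and by Lemma \ref{two} if $i=b_e$. So this is the inductive hypothesis. \qed
\end{parag}

\subnumero{The delooping}

\begin{corollary}
\label{wedge}
Let $A_1,\ldots,A_p$ be pointed $k$-connected $n$-categories, with $k<n\leq 2k$. Then the inclusion
$$
A_1\vee\cdots\vee A_p\to A_1\times\cdots\times A_p
$$
is a weak equivalence.
\end{corollary}

\begin{proof}
Put $m:=k+1$. By Lemma \ref{whitehead}, the inclusions of the Whitehead subobjects $W_m(A_i)$ are trivial cofibrations between $n$-categories. They induce weak equivalences on the wedge (by successive pushouts) and on the product. So it suffices to treat $m$-reduced pointed $n$-precats.

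Consider first two of these, $A$ and $B$. The map $j:A\vee B\to A\times B$ is $(\ast\to A)\wedge(\ast\to B)$. Choose a fibrant replacement $A\times B\to Y'$, and factor $A\vee B\to Y'$ as a weak equivalence $A\vee B\to X'$ followed by a fibration $q:X'\to Y'$. Since $2m\geq n+2$, the map $q$ is a $2m$-fibration by \ref{faithful}.

Theorem \ref{mainth} provides a lift $h:A\times B\to X'$, and both $hj$ and $qh$ are weak equivalences. Thus $h$ has a right and a left inverse in the homotopy category. It follows that $h$, and then $j$, is a weak equivalence.

For general $p$ put $P:=A_1\times\cdots\times A_{p-1}$, and factor the inclusion as
$$
A_1\vee\cdots\vee A_p\ \to\ P\vee A_p\ \to\ P\times A_p.
$$
By induction on $p$, the first map is a pushout of a trivial cofibration. The second is the case just treated.
\end{proof}

\begin{parag}
\label{suspension}
Let $(A,a)$ be a pointed $n$-precat, and put $S^1:=\Delta^1/\partial\Delta^1$. The {\em suspension} of $A$ is the simplicial $n$-precat
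$$
\Sigma A:=(S^1\times A)/(S^1\vee A).
$$
Apart from the base point, the $p$-simplices of $S^1$ are the $p$ surjections $[p]\to[1]$. Each is nonconstant on exactly one edge of the spine. Therefore $(\Sigma A)_0=\ast$, the term $(\Sigma A)_{p/}$ is a wedge of $p$ copies of $A$, and the Segal map is the inclusion of this wedge in $A^p$.
\end{parag}

\begin{parag}
We now prove Theorem \ref{thmintro}. If $k\geq n$, then $A\to\ast$ is an equivalence and we take $Y=\ast$. Suppose that $k<n$, and choose an object $a$ of $A$.

Take a Reedy fibrant replacement $\Sigma A\to Y$ among simplicial objects of $nPC$ (\cite{Hirschhorn} \S 15.3). This map is a weak equivalence in each degree, and each $Y_{p/}$ is fibrant, hence an $n$-category. The replacement is constructed degree by degree, starting from any fibrant replacement of the term in degree $0$. We may therefore take $Y_0$ to be a single point $y$.

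In the commutative square
$$
\begin{array}{ccc}
A\vee\cdots\vee A&\longrightarrow&A^p\\
\downarrow&&\downarrow\\
Y_{p/}&\longrightarrow&(Y_{1/})^p
\end{array}
$$
the top map is a weak equivalence by Corollary \ref{wedge}. The left map is one by construction, and the right map is a product of equivalences of $n$-categories. Hence the Segal maps of $Y$ are equivalences, and $Y$ is an $(n+1)$-category.

In degree $1$ we have the required equivalence
$$
A=(\Sigma A)_{1/}\ \longrightarrow\ Y_{1/}=Hom_Y(y,y).
$$
Finally, $Y$ has a single object and its $Hom$ is $k$-connected, so $Y$ is $(k+1)$-connected by \ref{conn}. \qed
\end{parag}

\numero{Two examples}

The following cases illustrate the count. They are not used in the proof.

\subnumero{Monoids}

\begin{parag}
Take $n=1$ and $k=0$, just outside the range of the theorem. If $C$ is a category, then $q:C\to\ast$ is $3$-faithful. Lemma \ref{two} says only that $q_2$ is injective: a triangle of arrows commutes in at most one way, but need not commute. For monoids $M$ and $N$, viewed as categories with one object, the second triangle in Lemma \ref{square} imposes the relation $xy=yx$ for $x\in M$ and $y\in N$. This relation is the difference between the free product and the direct product.
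\end{parag}

\subnumero{Commutative monoids}

\begin{parag}
Take $n=2$ and $k=1$. If $C$ is a fibrant $2$-category, then $q:C\to\ast$ is $4$-faithful. One application of Lemma \ref{two} gives faithful functors $q_p$ for $p\geq 2$. A second gives bijections $(q_p)_t$ for $p,t\geq 2$, so no relation is left to impose. For commutative monoids, viewed as $2$-categories with one object and one arrow, Corollary \ref{wedge} is thus a form of the Eckmann-Hilton argument: their direct product is also their coproduct.
\end{parag}

\end{document}
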